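\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title[Reconstruction of arbitrary trees]{The chromatic symmetric function determines every tree up to subexponentially many possibilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{chromatic symmetric function, trees, reconstruction}

\begin{document}

\begin{abstract}
The Tree Isomorphism Conjecture asserts that no two non-isomorphic trees have the same chromatic symmetric function (CSF). We prove that at most $2^{O(n^{5/6}\log^4 n)}$ trees of order $n$ can share a CSF. For trees of maximum degree $\Delta$ we also prove the bound $2^{O(\sqrt{n\Delta}\log^4 n)}$. We give an inductive algorithm that takes the CSF of an arbitrary tree and lists all trees having that CSF, in time satisfying the same bounds.
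\end{abstract}

\maketitle

\section{Introduction}

The \emph{chromatic symmetric function} (CSF) $\X_G$ of a graph $G$ was defined by Stanley \cite{Sta} in 1995. His question of whether it separates non-isomorphic trees is now called the \emph{Tree Isomorphism Conjecture}. It has been checked up to 29 vertices \cite{HJ}. It is known for spiders \cite{MMW}, caterpillars \cite{AZ,LS}, trees with two vertices of degree at least three \cite{WYZ}, and certain proper trees \cite{ADOZ,Awan,Zeng}. Orellana and Tomba \cite{OT} showed that the case of proper trees already implies the whole conjecture.

Gonzalez, Orellana and Tomba \cite{GOT} reconstructed all trees of diameter at most five from their CSF, and proposed looking for an inductive reconstruction algorithm for general trees. The reconstruction theorems just listed all restrict the shape of the tree. For an arbitrary tree the CSF is known to determine statistics such as the degree sequence \cite{MMW}. However, there are $2^{\Theta(n)}$ trees of order $n$, and to our knowledge it had not been excluded that exponentially many of them have the same CSF. Our main result excludes this. All logarithms are in base two, and all implied constants are absolute.

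\begin{theorem}\label{thm:main}
Let $T$ be a tree of order $n\ge2$ and maximum degree $\Delta$, and let $W=\min(\Delta,n^{2/3})$. The number of non-isomorphic trees with CSF $\X_T$ is at most
\[
2^{O(\sqrt{nW}\,\log^4 n)}\le 2^{O(n^{5/6}\log^4 n)}.
\]
All of them can be computed from $\X_T$ in $2^{O(\sqrt{nW}\log^4 n)}$ bit operations.
\end{theorem}

The conjecture says that this number is one, and we do not prove that. For bounded degree, the exponent in the running time is within a factor $O(\log^4 n)$ of the exponent in the number $2^{\Theta(\sqrt n)}$ of coefficients of a symmetric function of degree $n$.

We attach an ideal of symmetric functions to each rooted tree, and call the rooted tree \emph{admissible} if its ideal contains $\X_T$. The algorithm grows admissible trees from a single vertex by repeatedly adding a new root together with some side branches. The proof has three parts: (1) the possible side branches can be read from the factorization of one integer polynomial; (2) a single step can be made in only $2^{O(n^{2/3}\log n)}$ ways, however many branches it adds; (3) different steps are tied together by polynomial relations, so that few of them can be chosen freely.

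The rooted polynomials we use are, up to signs, those of \cite{AMZ,Paw}. Distinguishing rooted trees by unique factorization goes back to \cite{GM}, and Eisenstein's criterion is used for this purpose in \cite{LW}. Power sum derivatives of the CSF appear in \cite{Awan,Sta,WYZ}, and an induction on the order of pendant subtrees appears in \cite{LS}. Part (2) adapts Sudan's interpolation method for list decoding \cite{Sud}. Part (3) uses a straightening argument in the style of \cite{FS} and a colored version of Littlestone's dimension \cite{Lit}.

Section 2 sets up the rooted polynomials. Sections 3, 4 and 5 contain parts (1), (2) and (3), respectively. In Section 6 we count admissible trees and give the algorithm.

\section{Rooted Trees and the Chromatic Symmetric Function}

Trees and rooted trees are taken up to isomorphism, and $|B|$ denotes the order of $B$. Let $p_i$ be the $i$th power sum, with $p_0=1$. Put $\Lambda=\Z[p_1,p_2,\dots]$, $\Lambda_m=\Z[p_1,\dots,p_m]$ and $\partial_l=\partial/\partial p_l$. We give $p_i$ \emph{weight} $i$, and we give a further variable $z$ weight $1$.

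The CSF is $\X_G=\sum_\kappa\prod_v x_{\kappa(v)}$, summed over the proper colorings $\kappa$ of $G$. By \cite[Theorem 2.5]{Sta},
\begin{equation}\label{eq:stanley}
\X_G=\sum_{S\subseteq E(G)}(-1)^{|S|}p_{\lambda(S)},
\end{equation}
where $\lambda(S)$ lists the orders of the components of $(V(G),S)$. For a tree $T$ of order $n$, it follows that $\X_T$ is homogeneous of weight $n$ and that $\partial_n\X_T=(-1)^{n-1}$.

Let $L:\Lambda[z]\to\Lambda$ be the $\Lambda$-linear map with $L(z^i)=p_i$ for $i\ge0$. For $F\in\Lambda[z]$ and $l\ge1$ we have
\begin{equation}\label{eq:leibniz}
\partial_lL(F)=[z^l]F+L(\partial_lF).
\end{equation}

\begin{definition}
The \emph{branches} of a rooted tree $B$ are the components left after deleting the root, each rooted at the former neighbor of the root. If they are $B_1,\dots,B_r$, set
\[
R_B=z\,P_{B_1}\cdots P_{B_r},\qquad P_B=R_B-L(R_B).
\]
\end{definition}

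Both polynomials are homogeneous of weight $|B|$ and monic of degree $|B|$ in $z$. Expanding the recursion amounts to keeping or deleting each edge, with a sign $-1$ for each deletion. Hence \eqref{eq:stanley} gives
\begin{equation}\label{eq:LR}
L(R_B)=(-1)^{|B|-1}\X_B,\qquad L(P_B)=0.
\end{equation}
A bar will denote the substitution $p_i\mapsto2$ for all $i\ge1$.

\begin{example}
For a single vertex, $P_B=z-p_1$ and $\bar P_B=z-2$. For the rooted tree of order two, $P_B=z^2-p_1z+p_1^2-p_2$ and $\bar P_B=z^2-2z+2$.
\end{example}

\begin{lemma}\label{lem:eis}
The polynomial $\bar P_B$ is irreducible over $\mathbb Q$ and determines $B$.
\end{lemma}

\begin{proof}
By homogeneity, $\bar P_B\equiv z^{|B|}\pmod 2$. Its constant term is $\pm\bar\X_B=\pm2$, since a tree has two proper $2$-colorings. So Eisenstein's criterion applies. The factorization of $\bar R_B=\bar P_B-\bar P_B(0)$ therefore gives the polynomials $\bar P_{B_i}$, and these give the branches by induction.
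\end{proof}

\section{Admissible Trees}

From now on, $X$ is the CSF of a fixed tree of order $n\ge2$.

\begin{definition}
For a rooted tree $B$, let $I_B=\{L(P_BH):H\in\Lambda[z]\}$. We call $B$ \emph{admissible} if $X\in I_B$.
\end{definition}

The set $I_B$ is the ideal generated by the elements $L(z^jP_B)$, $j\ge1$. The $j$th generator is homogeneous and equals $p_{|B|+j}$ plus a polynomial in earlier power sums. Hence there is a unique ring homomorphism
\[
\varphi_B:\Lambda\to\Lambda_{|B|}
\]
that fixes $\Lambda_{|B|}$ and has kernel $I_B$, and it preserves weights. Thus $B$ is admissible exactly when $\varphi_B(X)=0$, which forces $|B|<n$.

Since $L(P_B)=0$, we may replace $H$ by $H-L(H)$. So for every admissible $B$ there is $H\in\Lambda[z]$ with
\begin{equation}\label{eq:H}
L(H)=0\qquad\text{and}\qquad X=L(P_BH)=L(R_BH).
\end{equation}

\begin{lemma}\label{lem:adm}
\begin{enumerate}
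\item[(a)] Every branch of an admissible tree is admissible.
\item[(b)] A rooted tree of order $n-1$ is admissible if and only if attaching a leaf to its root gives a tree with CSF $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:H}, since $P_A$ divides $R_B$ for each branch $A$ of $B$. For (b), the enlarged tree has CSF $(-1)^{n-1}L(zP_B)$ by \eqref{eq:LR}. The elements of weight $n$ in $I_B$ are the integer multiples of this function, and it remains to compare coefficients of $p_n$.
\end{proof}

It is therefore enough to count and list the admissible trees.

\begin{definition}
For each rooted tree $B$ with $|B|\ge2$, fix a branch $B^-$ of largest order. The other branches are its \emph{side branches}. If $A=B^-$, we call $B$ an \emph{extension} of $A$, and we call $(A,B)$ a \emph{step} with \emph{start} $|A|$ and \emph{length} $|B|-|A|$. The \emph{chain} of $B$ consists of $B,B^-,(B^-)^-,\dots$, listed in increasing order.
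\end{definition}

For a step $(A,B)$, let $f_B=\prod_CP_C$, the product over the side branches of $B$. Then
\[
R_B=zP_Af_B\in\Lambda_{|A|}[z].
\]
By Lemma \ref{lem:eis}, $B$ is determined by $A$ and $\bar f_B$.

\begin{proposition}\label{prop:div}
Let $A$ be admissible, and let $G_A\in\Z[z]$ be the quotient of
\[
\sum_{l=1}^n\overline{\varphi_A(\partial_lX)}\,z^l
\]
on division by $z\bar P_A$. Then $G_A$ is nonzero of degree $n-|A|-1$, and $\bar f_B$ divides $G_A$ for every admissible extension $B$ of $A$.
\end{proposition}

\begin{proof}
The first assertion holds because $\partial_nX=\pm1$. For $l>|A|$, equations \eqref{eq:leibniz} and \eqref{eq:H} give
\[
\partial_lX=[z^l](R_BH)+L(R_B\,\partial_lH).
\]
The last term lies in $I_A$. So the displayed sum agrees with $z\bar P_A\bar f_B\,\overline{\varphi_A(H)}$ in all degrees above $|A|$. Hence $G_A=\bar f_B\,\overline{\varphi_A(H)}$.
\end{proof}

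\begin{example}
The path of order four has $X=p_1^4-3p_1^2p_2+p_2^2+2p_1p_3-p_4$. Let $A$ be a single vertex, so that $\varphi_A(p_i)=p_1^i$. The sum in Proposition \ref{prop:div} is $-z^2(z-2)^2$, and $G_A=-z(z-2)$. An admissible extension of $A$ thus has either no side branch or one side branch of order one. Lemma \ref{lem:adm}(b) rules out the second choice, which would produce a star.
\end{example}

\section{The Number of Extensions}

By Proposition \ref{prop:div}, an admissible tree has at most $n^\Delta$ admissible extensions with at most $\Delta$ side branches. For large degrees we need a different argument.

\begin{theorem}\label{thm:ext}
An admissible tree $A$ has at most $2^{O(n^{2/3}\log n)}$ admissible extensions. A list of this size that contains all of them can be computed from $X$ and $A$ in time $2^{O(n^{2/3}\log n)}$.
\end{theorem}

We use two known facts about $N$ polynomials of degree at most $D$ in $\nu$ variables.
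\begin{itemize}
\item Over any field, they have at most $(ND+1)^\nu$ \emph{zero patterns}, where the zero pattern at a point is the set of polynomials vanishing there. This is due to Heintz; see \cite{RBG}.
\item If their coefficients are integers of bit size at most $\beta$, then the sign vectors that they attain on $\mathbb R^\nu$ can be listed in time $\beta^{O(1)}(ND+1)^{O(\nu)}$ \cite{BPR}.
\end{itemize}

Put $k=\lceil n^{1/3}\rceil$, and let $B$ be an admissible extension of $A$. It has at most $k^2$ side branches of order greater than $k$. By Proposition \ref{prop:div} there are $n^{O(k^2)}$ choices for these, and we fix one. Then
\[
R_B=fY,
\]
where $Y$ is now fixed, and $f\in\Lambda_k[z]$ is the product of the $P_C$ over the side branches of order at most $k$. It remains to count the possibilities for $\bar f$.

Only $n^{O(k^2)}$ monic divisors of $G_A$ have at most $k^2$ distinct roots. So for the rest of this section we assume that $\bar f$ has more than $k^2$ distinct complex roots. We will express $\bar f$ in terms of $O(k^2)$ parameters.

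\subsection{Specializations with short recurrences}

For $Q>k$, let $\Omega_Q\cong\C^{2Q-1-k}$ be the space of tuples $\omega=(g;v_{k+1},\dots,v_{Q-1})$, where $g\in\C[z]$ is monic of degree $Q$ and $v_i\in\C$. Each $\omega$ defines a substitution $F\mapsto F^\omega$ of complex numbers for the power sums, as follows. We set $p_i^\omega=2$ for $1\le i\le k$ and $p_i^\omega=v_i$ for $k<i<Q$. The remaining values are given by the linear recurrence
\[
L^\omega(gh)=0\quad\text{for all }h\in\C[z],\qquad\text{where }L^\omega(z^i)=p_i^\omega.
\]
Each $p_i^\omega$ is a polynomial of degree at most $i$ in the coordinates of $\omega$. Note that $f^\omega=\bar f$ for every $\omega$. Let
\[
Z_Q=\{\omega\in\Omega_Q: g\text{ divides }P_B^\omega\}.
\]

\begin{lemma}\label{lem:exist}
For some $Q$ with $k<Q\le2k+1$, there is a convergent sequence $\omega_1,\omega_2,\dots$ in $Z_Q$ such that the numbers $c_j=L(R_B)^{\omega_j}$ are nonzero and tend to $0$.
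\end{lemma}

\begin{proof}
Let $g_*$ be a monic squarefree divisor of $\bar f$ in $\C[z]$ of degree $k+1$. It defines a point $\omega_*\in\Omega_{k+1}$. Since $g_*$ divides $R_B^{\omega_*}$, we have $L(R_B)^{\omega_*}=0$. Thus $P_B^{\omega_*}=\bar fY^{\omega_*}$. This polynomial has degree less than $k^3$, so some root $\theta$ of $\bar f$ has multiplicity $e\le k$ in it.

Let $g_0=\operatorname{lcm}(g_*,(z-\theta)^e)$ and $Q=\deg g_0$. Let $\omega_0\in Z_Q$ be the point with polynomial $g_0$ that defines the same substitution as $\omega_*$.

For any $\omega\in\Omega_Q$, the remainder of $P_B^\omega$ modulo $g$ is annihilated by $L^\omega$. So this remainder is zero as soon as its $Q-1$ nonconstant coefficients are zero. Hence every irreducible component of $Z_Q$ has dimension at least $Q-k$.

We claim that $Z'=\{\omega\in Z_Q:g(\theta)=0\}$ has dimension less than $Q-k$. Introduce a variable $w$ of weight one. Replace the conditions $p_i=2$ by $p_i=2w^i$, and replace $\theta$ by $\theta w$. Give weight $i$ to $v_i$ and to $[z^{Q-i}]g$. The equations of $Z'$ become weighted homogeneous. They define a cone $\widehat Z$ whose slice $w=1$ is $Z'$, so $\dim\widehat Z\ge\dim Z'+1$.

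Consider a point of $\widehat Z$ at which the $Q-k$ coordinates $w,v_{k+1},\dots,v_{Q-1}$ vanish. There $p_1=\dots=p_{Q-1}=0$ and $g(0)=0$, so the recurrence gives $p_i=0$ for all $i\ge1$. Then $P_B$ becomes $z^{|B|}$, and so $g=z^Q$. The point is therefore the origin. Every component of a cone contains the origin, so $\dim\widehat Z\le Q-k$. This proves the claim.

It follows that $\omega_0$ is a limit of points $\omega_j\in Z_Q\setminus Z'$, and $c_j\to0$ by continuity. Let $g_j$ be the polynomial of $\omega_j$. For large $j$, both $g_j$ and its multiple $P_B^{\omega_j}$ have exactly $e$ roots, counted with multiplicity, in a small fixed disc about $\theta$. They therefore have the same roots there. Since $g_j(\theta)\ne0$, we get $-c_j=P_B^{\omega_j}(\theta)\neq0$.
\end{proof}

\begin{lemma}\label{lem:theta}
For each $\omega\in Z_Q$ there are $h,u\in\C[z]$, with $\deg h<Q$ and $\deg u\le k$, such that $P_B^\omega$ divides
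\[
\Theta=u+\sum_{l=k+1}^n\Big((\partial_lX)^\omega-L^\omega\big(h\,(\partial_lY)^\omega\big)\Big)z^l .
\]
For any $\omega$, $h$ and $u$, the leading term of $\Theta$ is $(-1)^{n-1}z^n$.
\end{lemma}

\begin{proof}
Take $H$ as in \eqref{eq:H}. For $l>k$ we have $\partial_lf=0$. Using also $L(H)=0$, we obtain
\[
\partial_lX=[z^l](P_BH)+L(P_B\,\partial_lH)+L(fH\,\partial_lY).
\]
The middle term vanishes at $\omega$ because $g$ divides $P_B^\omega$. Let $h$ be the remainder of $(fH)^\omega$ modulo $g$, and let $u$ be the part of $(P_BH)^\omega$ in degrees at most $k$. Then $\Theta=(P_BH)^\omega$. The last assertion holds because $\partial_nY=0$.
\end{proof}

\subsection{Interpolation}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Let $d=\deg\bar f>k^2$ and $r=3k$. Take $\omega_j$ and $c_j$ from Lemma \ref{lem:exist}, and the corresponding $h_j,u_j,\Theta_j$ from Lemma \ref{lem:theta}. Write $Y_j=Y^{\omega_j}$ and
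\[
P_j=P_B^{\omega_j}=\bar fY_j-c_j .
\]
The monic polynomials $P_j$ converge to a multiple of $\bar f$. So they have monic divisors $f_j$ of degree $d$ with $f_j\to\bar f$. Since $c_j\ne0$, no root of $f_j$ is a root of $\bar f$. After passing to a subsequence, we may therefore assume that $f_1,\dots,f_{2r}$ are pairwise coprime.

Consider polynomials $F(z,y)=\sum_{i=0}^rF_i(z)y^i$ with $\deg F_i\le2n$ such that
\begin{equation}\label{eq:interp}
\Theta_j\ \text{ divides }\ \sum_{i=0}^rF_i\,c_j^{\,i}\,Y_j^{\,r-i}\qquad(1\le j\le2r).
\end{equation}
These are $2rn$ homogeneous linear equations in $(r+1)(2n+1)$ unknowns, so there is a nonzero solution. Modulo $P_j$ we have $c_j\equiv\bar fY_j$, and $Y_j$ is invertible. So for any solution, $P_j$ divides $F(z,\bar f(z))$. This last polynomial is then divisible by $f_1\cdots f_{2r}$, while its degree is at most $2n+rd<2rd$. Hence
\[
F(z,\bar f(z))=0.
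\]

We now turn this equation into a formula for $\bar f$. Let $\xi$ be the list of the real and imaginary parts of the coordinates of $\omega_j,c_j,h_j,u_j$ for $j\le2r$. It has $O(k^2)$ entries. The matrix of the system \eqref{eq:interp} has entries that are polynomials in $\xi$ of degree $n^{O(1)}$. These polynomials depend only on $X$, $Y$ and $Q$.

Take the first column that is a linear combination of the preceding ones. Find this combination by Cramer's rule from the Hermitian Gram matrix of the preceding columns, and clear the denominator. This gives a nonzero solution $F$ whose coefficients are polynomials in $\xi$ of degree $n^{O(1)}$.

Replacing $F$ by one of its $y$-derivatives, we may assume that $F(z,\bar f(z))=0$ and $F_y(z,\bar f(z))\ne0$. Choose an integer $z_0\in[0,(r+2)n]$ with $\delta=F_y(z_0,\bar f(z_0))\ne0$, and append $\bar f(z_0)$ to $\xi$. By implicit differentiation, $\delta^{2i-1}\bar f^{(i)}(z_0)$ is a polynomial in $\xi$ of degree $n^{O(1)}$ for $1\le i\le n$. Taylor's formula now gives
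\[
\delta^{2n}\bar f(z)=\Phi(\xi,z),
\]
where $\Phi$ is a polynomial of degree $n^{O(1)}$. Given $X$ and $Y$, the polynomial $\Phi$ depends only on $Q$, the index of the column, the order of the $y$-derivative, and $z_0$. So there are $n^{O(1)}$ possibilities for $\Phi$.

The monic divisor $\bar f$ of $G_A$ is determined by which of the prime powers dividing $G_A$ divide it, and there are fewer than $n$ of these. Hence $\bar f$ is determined by the zero pattern at $\xi$ of the coefficients of the remainders of $\Phi$ modulo these prime powers. There are $n^{O(k^2)}$ such patterns, which proves the bound.

All these polynomials in $\xi$ can be written out in time $n^{O(k^2)}$, and their coefficients are Gaussian rationals of bit size $n^{O(1)}$. Listing the sign vectors of their real and imaginary parts produces the required list.
\end{proof}

\section{Relations Along a Chain}

A chain can have linearly many steps, so we cannot afford to count its steps independently. In this section we find relations among them.

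\subsection{Coordinates}

For a rooted tree $B$, let $P_B^*(t)=t^{|B|}P_B(1/t)$. Its constant term is $1$, and its coefficient of $t^i$ has weight $i$.

\begin{definition}
For $l\ge1$ and $s\ge0$, set
\[
\rho_l(B)=-\frac{\partial_lP_B^*}{P_B^*}\in t^l\Lambda[[t]],\qquad y_{l,s}(B)=[t^{l+s}]\,\overline{\rho_l(B)}.
\]
We regard $y_{l,s}$ as a function on rooted trees, with \emph{position} $l$ and \emph{offset} $s$. The offset of a monomial in these functions is the sum of the offsets of its factors.
\end{definition}

\begin{lemma}\label{lem:local}
Let $A$ belong to the chain of $B$.
\begin{enumerate}
\item[(a)] If $l\ge|B|-|A|$, then $\rho_l(B)\equiv\rho_l(A)\pmod{t^{|A|+1}}$.
\item[(b)] Suppose that $(A,A')$ is a step of this chain, that $|B|\le2|A|$, and that $l>|A|$. Then $y_{l,s}(B)=0$ if $l+s<|A'|$, and $y_{l,s}(B)=[z^l]\bar R_{A'}$ if $l+s=|A'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
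For a step $(A,A')$ with side branches $C$, we have
\[
P_{A'}^*=P_A^*\prod_CP_C^*-L(R_{A'})\,t^{|A'|}.
\]
Thus, modulo $t^{|A|+1}$, the ratio $P_B^*/P_A^*$ is a product of polynomials $P_C^*$ with $|C|<|B|-|A|$. These do not involve $p_l$, which gives (a).

For (b), part (a) lets us assume $B=A'$. Since $R_{A'}\in\Lambda_{|A|}[z]$, the formula above and \eqref{eq:leibniz} give $-\partial_lP_{A'}^*=([z^l]R_{A'})\,t^{|A'|}$.
\end{proof}

\subsection{The relations}

Let $\mathcal E(A,M)$ be the set of admissible trees of order $M$ whose chain contains $A$.

\begin{proposition}\label{prop:rel}
Let $m=|A|$, $j\ge1$ and $e\ge0$. Suppose that the integers $l_0,\dots,l_j$ satisfy
\[
M-m\le l_0\le m-e,\qquad m<l_1,\dots,l_j\le M-e,\qquad l_0+\dots+l_j+e=n .
\]
Then, as a function on $\mathcal E(A,M)$, the sum
\[
\sum_{s_1+\dots+s_j=e}y_{l_1,s_1}\cdots y_{l_j,s_j}
\]
is a linear combination of monomials $\prod_{\alpha\in S}y_{l_\alpha,s_\alpha}$, with $S\subseteq\{1,\dots,j\}$ and offset at most $e$, each of which has fewer than $j$ factors or offset less than $e$.
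\end{proposition}

\begin{proof}
Let $B\in\mathcal E(A,M)$, and write $\rho_l=\rho_l(B)$ and $\Gamma=\sum_{i\ge0}\varphi_B(p_i)t^i$. For $i\ge1$, the coefficient of $t^{M+i}$ in $P_B^*\Gamma$ is $\varphi_B(L(z^iP_B))=0$. So all coefficients of $P_B^*\Gamma$ and of $P_B^*$ have weight at most $M$. For $\alpha\ne\beta$ we have $l_\alpha+l_\beta>M$, so $\partial_{l_\alpha}\partial_{l_\beta}$ annihilates both series.

For $S\subseteq\{0,\dots,j\}$, put $D_S=\prod_{\alpha\in S}\partial_{l_\alpha}$ and $l_S=\sum_{\alpha\in S}l_\alpha$. If $|S|\ge2$, then $D_S(P_B^*\Gamma)=0$ gives $D_S\Gamma=\sum_{\alpha\in S}\rho_{l_\alpha}D_{S\setminus\alpha}\Gamma$. By induction, for every nonempty $S$,
\begin{equation}\label{eq:DS}
D_S\Gamma=(|S|-1)!\sum_{\alpha\in S}(\partial_{l_\alpha}\Gamma)\prod_{\beta\in S\setminus\alpha}\rho_{l_\beta}.
\end{equation}
This series is divisible by $t^{l_S}$. Moreover $\partial_{l_\alpha}\Gamma\equiv t^{l_\alpha}\pmod{t^{M+1}}$ and $l_\alpha+e\le M$. So in degrees up to $l_S+e$ we may replace $\partial_{l_\alpha}\Gamma$ by $t^{l_\alpha}$ in \eqref{eq:DS}.

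Now apply $D_{\{0,\dots,j\}}$ to the identity $\varphi_B(X)=0$. The chain rule gives
\[
\sum_{\{S_1,\dots,S_r\}}\ \sum_{i_1,\dots,i_r}\varphi_B(\partial_{i_1}\cdots\partial_{i_r}X)\prod_{b=1}^r[t^{i_b}]D_{S_b}\Gamma=0,
\]
where the outer sum is over the set partitions of $\{0,\dots,j\}$. A nonzero term has $i_b=l_{S_b}+e_b$ with $e_b\ge0$ and $\sum_be_b\le e$. Its derivative of $X$ has weight at most $e\le M$. That derivative is therefore fixed by $\varphi_B$, and does not depend on $B$.

Set all $p_i$ equal to $2$. By Lemma \ref{lem:local}(a), $y_{l_0,s}(B)=y_{l_0,s}(A)$ for $s\le e$. We obtain a linear relation among the monomials $\prod_{\alpha\in S}y_{l_\alpha,s_\alpha}$ with $S\subseteq\{1,\dots,j\}$ and offset at most $e$. Its coefficients do not depend on $B$.

By \eqref{eq:DS}, each block of the partition omits one factor $\rho$. So a monomial with $j$ factors comes only from the partition with one block, with $\rho_{l_0}$ omitted. It has offset $e$ exactly when $i_1=n$, and its coefficient is then $j!\,\partial_nX\neq0$.
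\end{proof}

\subsection{A dimension bound}

To use Proposition \ref{prop:rel}, we need the leftover $l_0$ to fall in the allowed range. This can be arranged at positions that are far from dividing $n$. Define the \emph{margin} $\mu(a)$ of a positive integer $a$ as the distance from $n$ to the nearest multiple of $a$.

\begin{proposition}\label{prop:dim}
Let $m=|A|$ and $q=\lfloor n/m\rfloor$. Let $d,K,\sigma,M$ be positive integers with $m<M\le m+d$, $M<n$ and $q(K+\sigma)\le d$. Call a position $l$ \emph{good} if $l\le M-q\sigma$ and $a<l\le a+K$ for some integer $a\ge m$ with $\mu(a)\ge4d$.

Consider the monomials of offset at most $E$ in the functions $y_{l,s}$ with $l$ good and $s<\sigma$. On $\mathcal E(A,M)$ they span a space of dimension at most $n^{4q\sigma+2E/\sigma}$.
\end{proposition}

\begin{proof}
Suppose that a monomial with good positions has $2q$ factors of the same offset $s<\sigma$. Sort their positions, and let $l$ be the $q$th one. Let $a$ be as in the definition of goodness for $l$, and put $j=\lfloor n/a\rfloor$. Then $1\le j\le q$ and
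\[
4d\le n-ja\le a-4d.
\]
Begin with $j$ of the lower $q$ positions, and exchange them one at a time for $j$ of the upper $q$. The sum starts at most $jl$, ends at least $jl$, and grows by at most $d$ at each exchange. So some $j$ of the factors have positions $l_1,\dots,l_j$ with
\[
ja<l_1+\dots+l_j\le ja+qK+d.
\]
Put $e=js<q\sigma$ and $l_0=n-e-(l_1+\dots+l_j)$. Then
\[
l_0\ge4d-q\sigma-qK-d\ge M-m,\qquad l_0+e<a-4d<m .
\]
Hence Proposition \ref{prop:rel} applies. Solve its relation for $y_{l_1,s}\cdots y_{l_j,s}$, and substitute the result into the monomial.

This substitution increases neither the number of factors nor the offset. In any new monomial where both are unchanged, the sum of the squares of the offsets has strictly increased. So repeated substitution terminates. Throughout, positions stay good and the offset of each factor stays below $q\sigma$. Thus fewer than $n^2$ variables occur.

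Each final monomial has fewer than $2q$ factors of each offset $s<\sigma$, and at most $E/\sigma$ other factors. There are at most $(n^2)^{2q\sigma+E/\sigma}$ such monomials.
\end{proof}

\section{Reconstruction of Arbitrary Trees}

\begin{theorem}\label{thm:count}
Let $\mathcal A$ be a set of admissible trees that is closed under $B\mapsto B^-$. Suppose that every tree in $\mathcal A$ has at most $n^W$ extensions in $\mathcal A$, where $W\ge1$. Then $\log|\mathcal A|=O(\sqrt{nW}\log^4n)$.
\end{theorem}

The proof occupies the next two subsections. Put
\[
\eps=\frac{\sqrt{W/n}}{\log n},\qquad m_0=72\sqrt{nW}=72\,\eps n\log n .
\]
There are at most $4^x$ rooted trees of order at most $x$. We may therefore assume $m_0\le n$, and then $\eps\le1/72$.

For $B\in\mathcal A$, let $B_0$ be the last tree in its chain of order less than $m_0$. We consider only the steps from $B_0$ onward. Such a step, with start $a$, is \emph{short} if $a\ge m_0$ and its length is at most $\eps\mu(a)$. Otherwise it is \emph{long}.

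\subsection{Long steps}

\begin{lemma}\label{lem:long}
A chain has $O(\eps^{-1}\log^2n)$ long steps.
\end{lemma}

\begin{proof}
Apart from the step out of $B_0$, a long step has start $a\ge m_0$. Then $\mu(a)=|n-ja|$ for some $j$ with $1\le j\le n/m_0+1\le1/\eps$. Fix $j$. At most one start has $n-ja=0$. For a given sign and a given $i\ge0$, the starts with $2^i\le\pm(n-ja)<2^{i+1}$ lie in an interval of length $2^i/j$, and they are more than $\eps2^i$ apart. So there are at most $1+1/(j\eps)\le2/(j\eps)$ of them. Now sum over the sign, $i$ and $j$.
\end{proof}

Number the extensions in $\mathcal A$ of each tree once and for all. The \emph{record} of $B$ consists of $|B|$, the tree $B_0$, and, for each long step, its start and the number of the extension that it selects. By Lemma \ref{lem:long}, the logarithm of the number of records is
\begin{equation}\label{eq:records}
O(m_0+W\eps^{-1}\log^3n)=O(\sqrt{nW}\log^4n).
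\end{equation}

\subsection{Short steps}

Fix a record, and let $\mathcal B$ be the set of trees in $\mathcal A$ having that record. We identify a tree in $\mathcal B$ by going up its chain and asking the following questions at each short step $(A,A')$.
\begin{itemize}
\item For $l=|A|+1,|A|+2,\dots$, ask whether $|A'|=l$, until the answer is yes.
\item Then go through the monic irreducible factors $\pi$ of $G_A$, with multiplicity and in a fixed order. Ask whether $\pi$ divides $\bar f_{A'}/g$, where $g$ is the product of the factors that have already received a yes at this step.
\end{itemize}
We say that these questions are \emph{asked at} $A$ and have start $|A|$. By Proposition \ref{prop:div}, the answers determine $A'$. So the record and the previous answers always determine the next question, and the complete list of answers determines the tree. At most $2n^2$ questions are asked.

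Give a question with start $a$ the \emph{color} $(d,\lfloor a/d\rfloor)$, where $d$ is the power of two with $4d\le\mu(a)<8d$. Since $1/\eps\le\mu(a)\le a/2$, we have $1\le d\le a/8$.

\begin{definition}
Let $\gamma$ be a color. A \emph{$\gamma$-split set of depth $0$} is a single tree of $\mathcal B$. A \emph{$\gamma$-split set of depth $h+1$} is a union of two $\gamma$-split sets of depth $h$ with the following property. All their members give the same answers until some question of color $\gamma$, and that question is answered yes throughout one of the two sets and no throughout the other. The questions arising in this recursion are the \emph{splitting questions}. Let $h_\gamma$ be the largest depth of a $\gamma$-split set in $\mathcal B$.
\end{definition}

\begin{lemma}\label{lem:sauer}
We have $|\mathcal B|\le(2n^2+1)^H$, where $H=\sum_\gamma h_\gamma$.
\end{lemma}

\begin{proof}
Consider any nonempty subset of $\mathcal B$ whose members give at most $D$ answers after their common initial answers, and define $H$ for this subset. We show by induction on $D$ that it has at most $(D+1)^H$ members. If it has more than one member, divide it at the first question where its members disagree. If that question has color $\gamma$, then one of the two parts has a smaller value of $h_\gamma$. So the size is at most $D^H+D^{H-1}\le(D+1)^H$.
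\end{proof}

\begin{lemma}\label{lem:depth}
If $\gamma=(d,i)$, then $h_\gamma=O\big((\eps n/i)\log^2n\big)$.
\end{lemma}

\begin{proof}
Take a $\gamma$-split set of depth $h\ge1$. Let its first splitting question be asked at $A$, and put $m=|A|$. Then $m\ge\max(m_0,id)$. Set
\[
q=\lfloor n/m\rfloor,\qquad K=\lfloor8\eps d\rfloor,\qquad\sigma=4K\lceil\log n\rceil,\qquad b=K+q\sigma .
\]
Every splitting question has start $a\in[m,m+d)$ with $\mu(a)\ge4d$, and concerns a step of length at most $K$. In particular $K\ge1$. The choice of $m_0$ gives $q(K+\sigma)\le(n/m_0)\cdot72\eps d\log n=d$.

We first make room above the splitting questions. Consider a $\gamma$-split set of depth $6b$ whose first splitting question is asked at a tree $A_1$. We claim that one of its splitting questions has start at least $|A_1|+b$. If not, then its $2^{6b}$ members remain distinct when each is replaced by the last tree in its chain of order less than $|A_1|+2b$. Each of these trees is obtained by attaching $A_1$ to a vertex of a rooted tree of order less than $2b$. There are at most $2b\cdot4^{2b}<2^{6b}$ such trees, which proves the claim.

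We may assume that $h'=h-6b$ is positive. The first $h'$ levels of splitting divide our set into $2^{h'}$ split sets of depth $6b$. In each of them, choose a question as in the claim, and take the tree at which it is asked. At least $2^{h'}/n$ of these choices give trees of the same order $M$, where $m<M<m+d\le2m$. Call these trees \emph{selected}. They lie in $\mathcal E(A,M)$. Each of the $h'$ splitting questions leading to a selected tree has start $a\le M-b$. So the positions in $(a,a+K]$ are good in the sense of Proposition \ref{prop:dim}.

Consider one of these splitting questions, concerning a step $(A_1,A_2)$ with start $a$. We attach to it a complex linear form in the $y_{l,s}$ with $a<l\le a+K$ and $s<K$. On the selected trees that the question leads to, the form will be zero for one answer and nonzero for the other. In both cases below we use Lemma \ref{lem:local}(b).
\begin{itemize}
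\item If the question asks whether $|A_2|=l$, take $y_{l,0}$. It equals $1$ for yes and $0$ for no.
\item If the question asks whether $\pi$ divides $\bar f_{A_2}/g$, then $|A_2|$ is already known. The values $y_{l,|A_2|-l}$ for $a<l\le|A_2|$ are the coefficients of $z\bar P_{A_1}\bar f_{A_2}$ in degrees above $a$. Taking the quotient by $z\bar P_{A_1}g$ recovers $\bar f_{A_2}/g$ linearly from these values. Evaluate this quotient at a root of $\pi$.
\end{itemize}

For a selected tree $B$, let $F_B$ be the product of those of its $h'$ forms that do not vanish at $B$. Order the selected trees lexicographically, putting the vanishing side first at each splitting question. Then $F_B(B)\ne0$, and $F_B(B')=0$ whenever $B'$ precedes $B$. So the functions $F_B$ are linearly independent on $\mathcal E(A,M)$.

Each $F_B$ is a combination of monomials of offset at most $h'K$. Proposition \ref{prop:dim} therefore gives
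\[
2^{h'}/n\le n^{4q\sigma+2h'K/\sigma}\le n^{4q\sigma}\,2^{h'/2}.
\]
Hence $h=O(q\sigma\log n)$. The lemma follows, since $q\le n/(id)$ and $\sigma=O(\eps d\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Sum Lemma \ref{lem:depth} over $i\le n$ and over the $O(\log n)$ values of $d$. This gives $H=O(\eps n\log^4n)$. By Lemma \ref{lem:sauer},
\[
\log|\mathcal B|=O(\eps n\log^5n)=O(\sqrt{nW}\log^4n).
\]
Together with \eqref{eq:records}, this proves the theorem.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X=\X_T$. The degree sequence of $T$ can be computed from the coefficients of $X$ by explicit linear formulas \cite{MMW}. So $\Delta$ is known, and every tree with CSF $X$ has maximum degree $\Delta$.

Let $\mathcal A$ be the set of admissible trees in which every vertex has fewer than $\Delta$ children. By Lemma \ref{lem:adm}(a), it is closed under $B\mapsto B^-$. By Lemma \ref{lem:adm}(b), the trees with CSF $X$ are exactly those obtained by attaching a leaf to the root of a tree of order $n-1$ in $\mathcal A$. By Proposition \ref{prop:div} and Theorem \ref{thm:ext}, each tree in $\mathcal A$ has $n^{O(W)}$ extensions in $\mathcal A$, where $W=\min(\Delta,n^{2/3})$. The bound on the number of trees now follows from Theorem \ref{thm:count}.

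To compute $\mathcal A$, begin with the single vertex, and treat each tree $A$ that is found as follows.
\begin{itemize}
\item Compute $G_A$ and factor it.
\item If $\Delta\le n^{2/3}$, list the monic divisors of $G_A$ with at most $\Delta$ irreducible factors. Decode the factors into side branches as in Lemma \ref{lem:eis}, discarding a divisor if this fails. If $\Delta>n^{2/3}$, use the list from Theorem \ref{thm:ext} instead.
\item Keep each resulting extension $B$ of $A$ that satisfies the degree condition and has $\varphi_B(X)=0$.
\end{itemize}
At the end, attach a leaf to the root of each tree of order $n-1$ that was found.

Factoring in $\Z[z]$ takes polynomial time \cite{LLL}. The elements of $\Lambda[z]$ that occur in computing $G_A$ and $\varphi_B(X)$ have weight at most $n$. So they have $2^{O(\sqrt n)}$ terms, and their coefficients have bit size $n^{O(1)}$. The total time is $|\mathcal A|\cdot n^{O(W)}\cdot2^{O(\sqrt n)}=2^{O(\sqrt{nW}\log^4n)}$.
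\end{proof}

\end{document}
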